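\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A short proof of the local representation formula\\ for quaternionic slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gentili and Stoppato proved that slice regular functions satisfy a Local Representation Formula on every slice domain, whether or not it is axially symmetric. Their proof, like later treatments, begins with an extension formula that builds a slice regular function out of two holomorphic ones.

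This note shows that no such construction is needed. Once the imaginary units are fixed, the formula is an identity between real analytic functions of two real variables. It holds near the real axis by Taylor's theorem, and therefore on any planar domain that reaches that region. The same observation yields the Local Extension Theorem and the Extension Theorem for simple domains.
\end{abstract}


\section{Introduction}\label{sec:introduction}

Slice regularity is a notion of holomorphy in one quaternionic variable, due to Gentili and Struppa~\cite{GStr}. We write $\hh$ for the quaternions, $\s:=\{I\in\hh : I^2=-1\}$ for the sphere of imaginary units and $\cc^+$ for the open upper half-plane of $\cc$. For $I\in\s$ and $z=x+iy\in\cc$, we set
\[z_I:=x+yI,\qquad L_I:=\{z_I : z\in\cc\}.\]
A \emph{domain} is a nonempty connected open set.

\begin{definition}
A function $f:\Omega\to\hh$ on a domain $\Omega\subseteq\hh$ is \emph{slice regular} if, for each $I\in\s$, the map $z\mapsto f(z_I)$ is of class $C^1$ on $\{z\in\cc : z_I\in\Omega\}$ and is annihilated by $\partial_x+I\partial_y$.
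\end{definition}

\begin{definition}
A domain $\Omega\subseteq\hh$ is a \emph{slice domain} if it meets $\rr$ and all of its slices $\Omega\cap L_I$ are connected. Its \emph{symmetric completion} $\widetilde\Omega$ is the union of the sets $x+y\s$ (with $x,y\in\rr$) that meet $\Omega$. It is \emph{symmetric} if $\widetilde\Omega=\Omega$.
\end{definition}

On a symmetric slice domain, the values of a slice regular function at two points of a sphere $x+y\s$ determine it on the whole sphere. This is the Representation Formula of Colombo, Gentili, Sabadini and Struppa~\cite{CGSS}. It can fail without symmetry, see~\cite{DR,DRS}. Gentili and Stoppato~\cite{GS} found the following substitute.

\begin{theorem}[Local Representation Formula]\label{main}
Let $f$ be slice regular on a slice domain $\Omega$. Whenever $z\in\cc^+$ and $J,K\in\s$ are distinct units with $z_J,z_K\in\Omega$, put
\begin{align*}
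b(z_J,z_K)&:=(J-K)^{-1}\left[Jf(z_J)-Kf(z_K)\right],\\
c(z_J,z_K)&:=(J-K)^{-1}\left[f(z_J)-f(z_K)\right].
\end{align*}
For $x\in\Omega\cap\rr$, put $b(x,x):=f(x)$ and $c(x,x):=0$. Then each $p_0\in\Omega$ lies in a slice domain $\Lambda\subseteq\Omega$ such that, for every $z=x+iy$ with $y\geq0$:
\begin{itemize}
\item if $U:=(x+y\s)\cap\Lambda\neq\emptyset$, then $b$ and $c$ are constant on $(U\times U)\setminus\{(u,u):u\in U\setminus\rr\}$;
\item $f(z_I)=b(z_J,z_K)+Ic(z_J,z_K)$ for all $I,J,K\in\s$ with $J\neq K$ and $z_I,z_J,z_K\in\Lambda$.
\end{itemize}
\end{theorem}

The proof in~\cite{GS} joins $p_0$ to $\rr$ by a path and surrounds the path with balls of varying radii. It then uses an Extension Formula to build a slice regular function on an auxiliary symmetric domain, identifies this function with $f$ on a second union of balls, and applies the formula of~\cite{CGSS} to it. Two other approaches are available, both in more general settings. Dou, Ren and Sabadini~\cite{DRS} obtain a representation formula along paths, after proving an extension theorem in the slice topology. Ghiloni and Stoppato~\cite{GhS} obtain a semi-global formula on the so-called speared domains. Their approach is the closest to ours. They regard $(b,c)$ as a family of functions of $z$ indexed by $J,K$, turn each member into a holomorphic stem function by means of the Extension Formula and Schwarz reflection, and then compare the members.

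In these approaches, one first has to show that an expression such as $b+Ic$ is holomorphic, and to control it at the real axis. Our simplification is to use only its \emph{real analyticity}. This requires no verification, because real analyticity, unlike holomorphy, survives left multiplication by arbitrary quaternions. As a result, we use no extension formula, no reflection, no stem functions, and neither the Identity Principle for slice regular functions nor the formula of~\cite{CGSS}. The only relation among imaginary units that we need is $I^2=-1$. We take for granted three textbook facts.
\begin{itemize}
\item[(A)] A holomorphic map from an open subset of $\cc$ to $\cc^2$ is the sum of its absolutely convergent Taylor series in each open disk contained in that set. In particular, it is real analytic.
\item[(B)] If two real analytic maps on a planar domain agree on a nonempty open subset, then they agree everywhere.
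\item[(C)] (Tube lemma.) If $\Gamma\subseteq X$ is compact, then each open subset of $X\times Y$ containing $\Gamma\times\{y_0\}$ contains a product of open sets $V\supseteq\Gamma$ and $C\ni y_0$.
\end{itemize}

The idea of following a path to the real axis within neighboring slices comes from~\cite{DR,DRS,GS}. Real analyticity of the coefficients also plays a role in~\cite{P,DRZY}, where, however, a local representation is part of the definition of the functions under study.

Section~\ref{sec:balls} treats balls centered on the real axis. Section~\ref{sec:local} completes the proof of Theorem~\ref{main} and then deduces the Local Extension Theorem of~\cite{GS}. Section~\ref{sec:simple} applies the same method to the Extension Theorem of~\cite{GS} for simple domains.


\section{The Representation Formula on balls}\label{sec:balls}

From now on, $f$ is slice regular on a slice domain $\Omega$. The letter $B$ always denotes an open ball in $\hh$ with a real center $x_0$, and $\Delta$ denotes the open disk in $\cc$ with the same center and radius. The next lemma is well known (see~\cite{GStr,CGSS} and~\cite[\S2.2]{GhS}); we include its proof.

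\begin{lemma}\label{ball}
If $B\subseteq\Omega$, then there are functions $\beta,\gamma:\Delta\to\hh$ such that
\[f(z_I)=\beta(z)+I\gamma(z),\qquad b(z_J,z_K)=\beta(z),\qquad c(z_J,z_K)=\gamma(z)\]
for all $z\in\Delta\cap\cc^+$ and all $I,J,K\in\s$ with $J\neq K$.
\end{lemma}

\begin{proof}
Letting $i$ act as left multiplication by $I$ makes $\hh$ a copy of $\cc^2$, and makes $z\mapsto f(z_I)$ a holomorphic map. Its Taylor coefficients at $x_0$, namely $a_n=\frac{1}{n!}\partial_x^nf(x_0)$, can be computed along $\rr$, so they do not depend on $I$. By (A), for $z\in\Delta$,
\[f(z_I)=\sum_{n\geq0}\re\big((z-x_0)^n\big)\,a_n+I\sum_{n\geq0}\im\big((z-x_0)^n\big)\,a_n=:\beta(z)+I\gamma(z).\]
Hence $f(z_J)-f(z_K)=(J-K)\gamma(z)$ and, as $J^2=K^2$, also $Jf(z_J)-Kf(z_K)=(J-K)\beta(z)$.
\end{proof}


\section{Local representation and extension}\label{sec:local}

We take $\Lambda$ to be the union of a ball and of a set that is a product in the coordinates given by the homeomorphism
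\[\Phi:\cc^+\times\s\to\hh\setminus\rr,\qquad\Phi(z,I):=z_I.\]

\begin{lemma}\label{tube}
If $V\subseteq\cc^+$ is a domain that meets $\Delta$ and if $C\subseteq\s$ is open, then
\[\Lambda:=B\cup\Phi(V\times C)\]
is a slice domain. Each $p_0\in\Omega$ lies in a set $\Lambda\subseteq\Omega$ of this form, with $C\neq\emptyset$.
\end{lemma}

\begin{proof}
The set $\Lambda$ is open. Its slice $\Lambda\cap L_I$ is the union of the disk $B\cap L_I$ and of none, one or both of the connected sets $\Phi(V\times\{I\})$, $\Phi(V\times\{-I\})$, each of which meets that disk. Thus all slices are connected and contain $x_0$, and $\Lambda$ is a slice domain.

If $p_0$ is real, take $B\subseteq\Omega$ centered at $p_0$, $V=\Delta\cap\cc^+$ and $C=\s$. Otherwise, write $p_0=\Phi(z_0,J_0)$. Follow a path from $p_0$ to $\rr$ in the planar domain $\Omega\cap L_{J_0}$, let $x_0$ be its first real point and choose $B\subseteq\Omega$ centered at $x_0$. Stopping the path inside $B$ before it reaches $x_0$, we get a compact connected set $\Gamma\subset\cc^+$ that contains $z_0$, meets $\Delta$ and satisfies $\Gamma\times\{J_0\}\subset\Phi^{-1}(\Omega)$. By (C), there are open sets $V\supset\Gamma$ and $C\ni J_0$ with $V\times C\subseteq\Phi^{-1}(\Omega)$. Finally, replace $V$ by its connected component containing $\Gamma$.
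\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Lambda=B\cup\Phi(V\times C)$ with $p_0\in\Lambda\subseteq\Omega$, as in Lemma~\ref{tube}. For $y=0$, both assertions hold by definition. For $z\in\cc^+$, they say that
\begin{equation}\label{identities}
\begin{gathered}
b(z_J,z_K)=b(z_{J'},z_{K'}),\qquad c(z_J,z_K)=c(z_{J'},z_{K'}),\\
f(z_I)=b(z_J,z_K)+Ic(z_J,z_K)
\end{gathered}
\end{equation}
whenever $J\neq K$, $J'\neq K'$ and $z_I,z_J,z_K,z_{J'},z_{K'}\in\Lambda$.

If $z\in\Delta$, this follows from Lemma~\ref{ball}. If not, then $z\in V$ and the five units belong to $C$. Keep the units fixed and let $z$ range over $V$. Each side of each identity in~\eqref{identities} is a linear combination, with constant quaternionic coefficients, of maps $z\mapsto f(z_H)$ with $H\in C$. Hence it is real analytic on $V$, by (A). The identities hold on the nonempty open set $V\cap\Delta$ by Lemma~\ref{ball}, so they hold on $V$ by (B).
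\end{proof}

This completes the proof of the main theorem. The Local Extension Theorem, from which it is derived in~\cite{GS}, is now a consequence.

\begin{corollary}[Local Extension]\label{localextension}
For each $p_0\in\Omega$ there are a symmetric slice domain $N$, a slice domain $\Lambda$ with $\{p_0\}\cup(N\cap\rr)\subset\Lambda\subseteq\Omega\cap N$, and a slice regular function $g:N\to\hh$ that equals $f$ on $\Lambda$.
\end{corollary}

\begin{proof}
Keep $\Lambda$ as above. By Lemma~\ref{tube}, the symmetric set $N:=B\cup\Phi(V\times\s)$ is a slice domain. Fix distinct $J,K\in C$. Set $g:=f$ on $B$ and
\[g(z_I):=b(z_J,z_K)+Ic(z_J,z_K)\qquad(z\in V,\ I\in\s).\]
The two definitions are consistent by Lemma~\ref{ball}, and $g=f$ on $\Lambda$ by~\eqref{identities}. For each $I\in\s$, the real analytic function $(\partial_x+I\partial_y)\,g(z_I)$ vanishes on $V\cap\Delta$, hence on $V$. This also covers the lower half of each slice, because the substitution $(y,I)\mapsto(-y,-I)$ changes neither $z_I$ nor $\partial_x+I\partial_y$. Thus $g$ is slice regular.
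\end{proof}


\section{Extension from simple domains}\label{sec:simple}

The following class of domains and the theorem about it are both due to~\cite{GS}.

\begin{definition}
A slice domain $\Omega$ is \emph{simple} if $V_{J,K}:=\{z\in\cc^+ : z_J,z_K\in\Omega\}$ is connected for all $J,K\in\s$.
\end{definition}

\begin{theorem}[Extension]
If $\Omega$ is simple, then $f$ has exactly one slice regular extension to $\widetilde\Omega$.
\end{theorem}

\begin{proof}
Fix $B\subseteq\Omega$ and put $\Delta^+:=\Delta\cap\cc^+$. For $J\neq K$, the map
\[F_{J,K}(z):=\big(b(z_J,z_K),c(z_J,z_K)\big)=F_{K,J}(z)\]
is real analytic on the domain $V_{J,K}\supseteq\Delta^+$. By Lemma~\ref{ball}, it equals $(\beta,\gamma)$ on $\Delta^+$.

We first show that these maps agree wherever their domains overlap. Given $z\in V_{J,K}$, join $z$ to $\Delta^+$ by a path in $V_{J,K}$. By (C), this path also lies in $V_{J,H}$ for all $H\neq J$ close enough to $J$. Applying (B) on the component of $V_{J,K}\cap V_{J,H}$ that contains the path, we get $F_{J,K}(z)=F_{J,H}(z)$. Therefore $F_{J,K}(z)=\lim_{H\to J}F_{J,H}(z)$ does not depend on $K$. If $z$ also belongs to $V_{J',K'}$, with $J'\neq J$ and $J'\neq K'$, then
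\[F_{J,K}(z)=F_{J,J'}(z)=F_{J',J}(z)=F_{J',K'}(z).\]

Consequently, $\beta$ and $\gamma$ extend real analytically from $\Delta^+$ to the domain $W:=\bigcup_{J\neq K}V_{J,K}$. Since $\Omega$ is open, each $z\in\cc^+$ with $z_I\in\Omega$ lies in some $V_{I,K}$ with $K\neq I$. In particular, $\widetilde\Omega=\Omega\cup\Phi(W\times\s)$. For each $I\in\s$, the real analytic function $\beta+I\gamma$ equals $f(z_I)$ on $\Delta^+$. By (B), it equals $f(z_I)$ on every $V_{I,K}$ with $K\neq I$, and it is annihilated by $\partial_x+I\partial_y$ on $W$. Hence the formulas
\[\tilde f:=f\ \text{ on }\Omega,\qquad\tilde f(z_I):=\beta(z)+I\gamma(z)\quad(z\in W,\ I\in\s)\]
are consistent and, as in Corollary~\ref{localextension}, they define a slice regular function on $\widetilde\Omega$. If $h$ is any slice regular extension of $f$ to $\widetilde\Omega$, then $h(z_I)=\tilde f(z_I)$ for $z\in\Delta^+$, hence for $z\in W$ by (B). Thus $h=\tilde f$.
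\end{proof}


\end{document}
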